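\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\K}{\kappa}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Am}{\mathcal{A}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Section}[1]{\section{#1} \setcounter{equation}{0}}
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\begin{document}

\title{Optimal stability in the inverse Steklov problem on warped product Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
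\maketitle

\begin{abstract}
We study how accurately the warping function $c$ of a deformed ball with metric $c^4(r)[dr^2+r^2g_S]$, in dimension $d\geq3$, is determined by Steklov eigenvalues known up to an error $\e$. For $c$ in a bounded subset of $C^s$, with any $s>0$, we prove that the uniform error on $c$ is $O\big((\log\frac1\e)^{-s\min(1,2s,\rho)}\big)$. Here $\rho=\infty$, unless the geodesic flow of $g_S$ is periodic and the eigenvalue clusters of $g_S$ shrink faster than any power, in which case $2\pi\rho$ is the period. We show that this rate is optimal whenever $\rho\geq\min(1,2s)$, and for round spheres of every radius. No flatness is required at the origin. This sharpens both stability theorems of Daud\'e, Kamran and Nicoleau.
\end{abstract}

\tableofcontents

\Section{The model and statement of the results}\label{s1}

Let $d\geq3$ and let $g_S$ be a fixed smooth Riemannian metric on $S^{d-1}$. We work on the warped products
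\begin{equation}\label{Metric}
M=(0,1]\times S^{d-1},\qquad g=c^4(r)\,[dr^2+r^2g_S],
\end{equation}
where the warping function $c$ is positive and continuous on $[0,1]$. The Euclidean ball corresponds to $c=1$ and to the unit round metric $g_S=d\Omega^2$. In general, $g$ has a conical singularity at $r=0$.

The Dirichlet-to-Neumann map sends a function on $\partial M$ to the normal derivative of its harmonic extension of finite energy. Its eigenvalues $0=\sigma_0<\sigma_1\leq\dots$ form the Steklov spectrum. We write $0=\mu_0<\mu_1\leq\dots$ for the eigenvalues of $-\triangle_{g_S}$, and
$$
\nu=\frac{d-2}{2},\qquad \K_k=\sqrt{\mu_k+\nu^2}.
$$
Objects attached to a second warping function $\tilde c$, with the same $g_S$, carry a tilde. For $s>0$ and $A>1$, the admissible warping functions are those of
$$
\mathcal{C}^s(A)=\{c\in C^s([0,1]):\ \|c\|_{C^s}\leq A,\ c\geq 1/A\}.
$$
Here $C^s$ is the H\"older space, understood as $C^{s-1,1}$ when $s$ is an integer. The value $c(0)$ is not prescribed. Our aim is to find the size of the modulus of stability
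$$
\omega(\e)=\sup\Big\{\|c-\tilde c\|_{L^\infty(0,1)}:\ c,\tilde c\in\mathcal{C}^s(A),\ \sup_{k\geq0}|\sigma_k-\tilde\sigma_k|\leq\e\Big\}.
$$

This question comes from Daud\'e, Kamran and Nicoleau \cite{DKN}. They consider functions $c$ bounded in $C^m$, $m\geq3$, such that $c'(0)=\dots=c^{(p-1)}(0)=0$ for some $2\leq p\leq m-1$. They obtain the bound $C(\log\frac1\e)^{-(p-1)}$ when $g$ is regular at the origin, so that $g_S=d\Omega^2$ (\cite{DKN}, Theorem 1.5). In the singular case, their exponent $p-1$ is multiplied by an unspecified factor in $(0,1)$ (\cite{DKN}, Theorem 1.6).

Our exponent involves one invariant of $g_S$. Suppose that the geodesic flow of $g_S$ is periodic, with minimal period $T$. The large $\K_k$ then gather in clusters $\Sigma_j$, lying within $O(1/j)$ of the points $2\pi j/T+\mathrm{const}$ (see \cite{We,CdV} and Section \ref{s3}). We call $g_S$ \emph{degenerate} if its flow is periodic and $\operatorname{diam}\Sigma_j=O(j^{-l})$ for every $l$. After Zelditch \cite{Ze}, we call it \emph{maximally degenerate} if, moreover, $\Sigma_j$ is a single point for all large $j$. We set
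$$
\rho(g_S)=\begin{cases} T/2\pi&\text{if $g_S$ is degenerate},\\ +\infty&\text{otherwise},\end{cases}
\qquad\qquad \theta=\min\{1,\,2s,\,\rho(g_S)\}.
$$
The round sphere of radius $\rho$ is maximally degenerate, and $\rho(\rho^2d\Omega^2)=\rho$. Our main result is the following.

\begin{thm}\label{Upper}
There is a constant $C$, depending only on $s$, $A$ and $g_S$, such that for all $c,\tilde c\in\mathcal{C}^s(A)$ and all integers $n\geq1$,
\begin{equation}\label{Main}
\|c-\tilde c\|_{L^\infty(0,1)}\leq C\,n^{-s\theta}+C^n\max_{\K_k\leq n}|\sigma_k-\tilde\sigma_k|.
\end{equation}
In particular, $\omega(\e)\leq C(\log\frac1\e)^{-s\theta}$ for $0<\e<\frac12$.
\end{thm}

An empty maximum is taken to be $0$. The second theorem provides matching lower bounds.

\begin{thm}\label{Lower}
For every $g_S$ and all small $\e>0$, one has $\omega(\e)\geq C^{-1}(\log\frac1\e)^{-s\min(1,2s)}$. If $g_S$ is maximally degenerate, then $\omega(\e)\geq C^{-1}(\log\frac1\e)^{-s\theta}$.
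\end{thm}

\begin{coro}
If $g_S=d\Omega^2$, or if $g_S$ is not degenerate (for instance, if it has one non-closed geodesic), then as $\e\to0$,
$$
\omega(\e)\asymp\Big(\log\frac1\e\Big)^{-s}\ \text{ if } s\geq\tfrac12,\qquad
\omega(\e)\asymp\Big(\log\frac1\e\Big)^{-2s^2}\ \text{ if } s\leq\tfrac12 .
$$
If $g_S$ is the round metric of radius $\rho$, then $\omega(\e)\asymp(\log\frac1\e)^{-s\min(1,2s,\rho)}$.
\end{coro}

\noindent Let us comment on these statements.

\vspace{0.2cm}\noindent
\textbf{1}. For $c\in C^m$, the exponent $p-1\leq m-2$ of \cite{DKN} is replaced by $m$, with no condition at $r=0$. The additional loss in the singular case does not occur for non-degenerate metrics. Some loss is unavoidable for round spheres of radius less than one.

\vspace{0.2cm}\noindent
\textbf{2}. The three terms in $\theta$ come from three ways of hiding a perturbation from data with error $e^{-n}$. One can make it oscillate at the scale $1/n$. One can concentrate it near $r\approx n^{-\rho}$. Finally, an oscillating layer of amplitude $n^{-s}$ mimics a homogeneous layer whose thickness differs by $n^{-2s}$. This displaces whatever lies behind the layer, and changes a $C^s$ profile by $n^{-2s^2}$. The last effect is nonlinear.

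\vspace{0.2cm}\noindent
\textbf{3}. One case is left open. If $g_S$ is degenerate, is not maximally degenerate, and has period $T<2\pi\min(1,2s)$, our upper and lower bounds do not match. We know of no such metric, and deciding whether one exists is close to the rigidity questions of \cite{Ze}. As in \cite{DKN}, the metric $g_S$ is assumed to be known. The proofs apply unchanged if $S^{d-1}$ is replaced by any closed connected manifold of dimension at least $2$.

\vspace{0.2cm}
Logarithmic stability in the Calder\'on problem goes back to Alessandrini \cite{Ale}. Novikov \cite{Nov} obtained the exponent $m-d$ for potentials in $W^{m,1}$, and H\"older conductivities in the plane were treated in \cite{BFR}. That a logarithm is necessary was shown by Mandache \cite{Man}, see also \cite{KRS}. Homogenization is studied as an obstruction to stability in \cite{FKR}. In separable geometries, the moment method of \cite{DKN} was extended to hollow spheres by Gendron \cite{Ge}, and to Painlev\'e-Liouville manifolds in \cite{DKN3}. H\"older estimates for special radial perturbations are given in \cite{DKN2}. Daud\'e, Maci\`a, Mero\~no and Nicoleau \cite{DMMN1,DMMN2} showed that radial potentials, and radial $W^{2,p}$ conductivities with $p>d/2$, depend in a H\"older way on their Born approximation. To our knowledge, these works identify neither the optimal exponent nor its dependence on $g_S$.

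Our proofs borrow several classical devices. Blaschke products enter as in M\"untz-Jackson theory \cite{LGM}, which was already used in \cite{DKN}. The entire function of Section \ref{end} is the one in Bennewitz's proof of the local Borg-Marchenko theorem \cite{Be}. Proposition \ref{Growth} is a quantitative substitute for de Branges' ordering theorem \cite{dB}. The examples use the Riccati equation of layer stripping \cite{SWG} and an amplitude in the spirit of Simon \cite{Si}.

\vspace{0.2cm}
Section \ref{s2} contains the separation of variables and estimates on the radial solutions. In Section \ref{s3}, we extract a regular subsequence from the transversal spectrum. Theorems \ref{Upper} and \ref{Lower} are proved in Sections \ref{s4} and \ref{s5}. Unless stated otherwise, $C$ denotes positive constants depending only on $s$, $A$ and $g_S$.

\Section{The Steklov spectrum and the Weyl solutions}\label{s2}

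Put $x=-\log r$ and
$$
\gamma(x)=c(1)^{2-2d}c(e^{-x})^{2d-4},\qquad a(x)=e^{-2\nu x}\gamma(x).
$$
Let $Y_k$ be orthonormal eigenfunctions of $-\triangle_{g_S}$. The function $u(x)Y_k$ is harmonic if and only if
\begin{equation}\label{ODE}
(au')'=z\,a\,u
\end{equation}
with $z=\mu_k$, and its normal derivative is then $-a(0)u'(0)Y_k$. Let $\varphi$ and $\varphi_D$ be the solutions of (\ref{ODE}) such that $(u,au')(0)$ equals $(1,0)$ and $(0,1)$ respectively. They are entire in $z$. The equation is in the limit point case at infinity, since $\varphi_D(\cdot,0)\notin L^2(a\,dx)$. For $z\notin(-\infty,0]$, there is thus a unique number $N(z)$ such that
$$
\psi=N(z)\varphi-\varphi_D
$$
has finite energy, \textit{i.e.} $\int_0^\infty a(|\psi'|^2+|\psi|^2)<\infty$. For $\mu>0$, the number $1/N(\mu)$ is the minimum of $\int_0^\infty a(u'^2+\mu u^2)$ under the constraint $u(0)=1$. It increases with $\mu$, and therefore
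\begin{equation}\label{sigma}
\sigma_k=1/N(\mu_k),\qquad k\geq1 .
\end{equation}
The spectral measure $\Gamma$ of the Neumann problem is carried by $[0,\infty)$, and for $f\in L^2(a\,dx)$ with compact support one has (\cite{Te}, Chapter 9)
\begin{equation}\label{Parseval}
N(z)=\int\frac{d\Gamma(\lambda)}{z+\lambda},\qquad
\int\Big|\int_0^\infty f\,\varphi(\cdot,-\lambda)\,a\,dx\Big|^2d\Gamma(\lambda)=\int_0^\infty|f|^2a\,dx .
\end{equation}

We set $\alpha=\min(s,1)$, $\beta=\min(s,\frac12)$ and $\beta'=\beta/4$. Then
\begin{equation}\label{Holder}
|\gamma(x)-\gamma(y)|\leq Ce^{-\alpha\min(x,y)}|x-y|^\alpha ,
\end{equation}
and the same holds with $\beta$ in place of $\alpha$. The quantity to be estimated is
$$
h=\log(a/\tilde a),
$$
since $(2d-4)\log(c/\tilde c)(e^{-x})=h(x)-(d-1)h(0)$. We denote by $\|h\|$ its supremum norm, and by $[h]$ its $\alpha$-H\"older seminorm \emph{in the variable $r$}. We have
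\begin{equation}\label{Interp}
t^\alpha[h]\leq C(\|h\|+t^s),\qquad 0<t\leq1 .
\end{equation}
This is trivial if $s\leq1$, and it is the usual interpolation inequality if $s>1$.

We first construct the Jost solution, by regularizing $\gamma$ at the scale of the wavelength as in \cite{CDS}.

\begin{lemma}\label{Jost}
There is a solution $S(x,\K)$ of (\ref{ODE}) with $z=\K^2-\nu^2$, holomorphic for $\Re\K>-\beta'$, such that $S\sim e^{(\nu-\K)x}$ as $x\to\infty$ and
$$
|S|+|S'|\leq e^{(\nu-\Re\K)x}\exp\big(C(1+|\K|)^{1-\beta}\big).
$$
\end{lemma}

\begin{proof}
For $k\geq1$, let $\gamma_*(x)=k\int_x^{x+1/k}\gamma$ and $V=e^{-\nu x}\big(u,\gamma u'/(k\gamma_*)\big)$. Equation (\ref{ODE}) becomes $V'=(H+Q(x))V$, where
$$
H=\begin{pmatrix}-\nu&k\\ z/k&\nu\end{pmatrix},\qquad
Q=\begin{pmatrix}0&k(\gamma_*/\gamma-1)\\ \frac zk(\gamma/\gamma_*-1)&-\gamma_*'/\gamma_*\end{pmatrix}.
$$
We obtain $S$ by solving the Volterra equation for $U=e^{\K x}V$,
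$$
U(x)=\big(1,(\nu-\K)/k\big)-\int_x^\infty e^{-(y-x)(H+\K)}Q(y)U(y)\,dy .
$$
For $k=1+|\K|$, we have $|Q(y)|\leq Ck^{1-\beta}e^{-\beta y}$ by (\ref{Holder}). Since $H^2=\K^2$, we also have $|e^{-t(H+\K)}|\leq C(1+t)e^{2\beta't}$ for $t\geq0$. Iteration gives the stated bound. For any fixed $k$, the iteration converges locally uniformly in $\K$ and yields a holomorphic solution. This solution does not depend on $k$ when $\Re\K>0$, by the limit point property. Hence it does not depend on $k$ at all.
\end{proof}

In the sequel, for $z\notin(-\infty,0]$ we write
$$
\xi=|z|^{1/2},\qquad \tau=\cos(\tfrac12\arg z)\in(0,1],\qquad \K=\sqrt{z+\nu^2},
$$
and we assume $\xi\geq\xi_0:=10(1+\nu)$. Then $|\K\pm\nu|\asymp\xi$ and $\Re\K\asymp\tau\xi$. \emph{The symbol $C_\tau$ stands for any quantity of the form $C\tau^{-C}$.} We introduce
$$
m_+=-\frac{\psi'}{\psi},\qquad m_-=\frac{\varphi'}{\varphi},\qquad\text{so that}\qquad a\varphi\psi=\frac1{m_++m_-}.
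$$
We put $u=\psi$, $I=(x,\infty)$ for the sign $+$, and $u=\varphi$, $I=(0,x)$ for the sign $-$, and we set
$$
E_\pm(x)=\frac1{a(x)|u(x)|^2}\int_Ia\,(|u'|^2+\xi^2|u|^2)\,dy .
$$

\begin{lemma}\label{LogDer}
For all $x\geq0$, the following estimates hold.

\noindent 1. $E_\pm\leq C\xi/\tau^2$, $|m_\pm|\leq C\xi/\tau$, and both $e^{-\frac i2\arg z}m_+$ and $e^{-\frac i2\arg z}(m_++m_-)$ have real part at least $\tau\xi/C$.

\noindent 2. $|m_\pm-\tilde m_\pm|\leq C_\tau\,\xi\,\|h\|$.

\noindent 3. $|m_+-(\K-\nu)|\leq C_\tau\,\xi^{1-\alpha}e^{-\alpha x}$.

\noindent 4. If $\min(1,x)\Re\K\geq2$, then $|m_--(\K+\nu)|\leq C_\tau\,\xi^{1-\alpha}e^{-\alpha x}+C\xi e^{-2x\Re\K}$.
\end{lemma}

\begin{proof}
For every $v$ of finite energy on $I$, we have
\begin{equation}\label{Weak}
\mp\, a(x)u'(x)v(x)=\int_Ia\,(u'v'+zuv)\,dy .
\end{equation}
The choice $v=\bar u$ shows that $u(x)\neq0$ and that $\Re(e^{-\frac i2\arg z}m_\pm)=\tau E_\pm$. The choice $v(y)=(1-\xi|y-x|)_+$ gives $|m_\pm|\leq C(\xi E_\pm)^{1/2}$. The trace inequality on $(x,x+1/\xi)$ gives $E_+\geq\xi/C$. These three facts prove 1.

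Using $\tilde u$ as a test function for $u$, and conversely, we get
\begin{equation}\label{Compare}
m_\pm(x)-\tilde m_\pm(x)=\int_I\Big(\frac{a(y)}{a(x)}-\frac{\tilde a(y)}{\tilde a(x)}\Big)\frac{(u'\tilde u'+zu\tilde u)(y)}{u(x)\tilde u(x)}\,dy .
\end{equation}
Thus 2. follows from 1. and the Cauchy-Schwarz inequality.

Now take $\tilde a=e^{-2\nu y}$ in (\ref{Compare}). For the sign $+$, we have $\tilde u=e^{(\nu-\K)y}$, and (\ref{Holder}) gives
$$
|m_+-\K+\nu|\leq CE_+^{1/2}\,\xi\, e^{-\alpha x}\Big(\int_0^\infty t^{2\alpha}e^{-2t\Re\K}dt\Big)^{1/2}.
$$
This is 3. For the sign $-$, we have $\tilde u=e^{(\nu+\K)y}\big(1+\frac{\K+\nu}{\K-\nu}e^{-2\K y}\big)$, and the last factor has modulus at least $\frac12$ at $y=x$. Hence $\tilde m_-=\K+\nu+O(\xi e^{-2x\Re\K})$. The same computation applies, with an extra factor $e^{2\alpha t}\leq e^{t\Re\K}$ in the integral. This gives 4.
\end{proof}

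\begin{lemma}\label{Size}
For all $x\geq0$, the three positive numbers
$$
|S\,e^{(\K-\nu)x}|,\qquad \xi\sqrt a\,|\psi|\,e^{x\Re\K},\qquad \sqrt a\,|\varphi|\,e^{-x\Re\K}
$$
have logarithms bounded in modulus by $C_\tau\xi^{1-2\beta}$. Moreover, a continuous branch of the logarithm of $q=\tilde\psi/\psi$ satisfies
\begin{equation}\label{logq}
\begin{aligned}
|\log q(0)|&\leq C_\tau\|h\|,\\
|\log q(x)-\log q(y)|&\leq C_\tau\|h\|\big(1+\xi^{1-\alpha}\min(1,|x-y|)\big).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
Write $m=m_+$ and $m_0=\K-\nu$. Equation (\ref{ODE}) gives $(\log(\gamma m))'=m-z/m+2\nu$. This can be rearranged as
\begin{equation}\label{Quadratic}
m-m_0=\frac{m_0}{2\K}\big(\log(\gamma m)\big)'+\frac{\K+\nu}{2\K}\,\frac{(m-m_0)^2}{m}.
\end{equation}
We have $Se^{(\K-\nu)x}=\exp\int_x^\infty(m-m_0)$. By Lemma \ref{LogDer}, the first term on the right of (\ref{Quadratic}) has integral $O(C_\tau)$, and the second one is $O(C_\tau\xi^{1-2\alpha}e^{-2\alpha x})$. This proves the estimate on $S$. The next two follow from $\psi=NS/S(0)$, $1/N=a(0)m(0)$ and $a\varphi\psi=1/(m_++m_-)$.

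Next, $(\log q)'=m-\tilde m$ and $q(0)=(\gamma m/\tilde\gamma\tilde m)(0)$. We subtract from (\ref{Quadratic}) the same identity for $\tilde m$. The segment $[m,\tilde m]$ stays at distance at least $\tau\xi/C$ from $0$, so that $|\log(\gamma m/\tilde\gamma\tilde m)|\leq C_\tau\|h\|$. On this segment, the derivative of $t\mapsto(t-m_0)^2/t$ is $O(C_\tau\xi^{-\alpha}e^{-\alpha x})$. The quadratic terms thus differ by $O(C_\tau\xi^{1-\alpha}e^{-\alpha x}\|h\|)$, and (\ref{logq}) follows by integration.
\end{proof}

\Section{The transversal spectrum}\label{s3}

The metric $g_S$ enters the proof of Theorem \ref{Upper} only through the next statement.

\begin{prop}\label{Sequence}
There are $\nu<\lambda_1<\lambda_2<\dots$ among the $\K_k$ such that
$$
|\lambda_j-j/\theta|\leq C,\qquad \lambda_{j+1}-\lambda_j\geq C^{-j}.
$$
\end{prop}

We use two classical facts about $P=(-\triangle_{g_S}+\nu^2)^{1/2}$. All pseudo-differential operators below are classical.

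\vspace{0.1cm}\noindent
(a) Let $B$ have order $0$ and principal symbol $b$. Assume that no point of its microsupport is fixed by the geodesic flow at a time $0<|t|\leq T_0$. If $\phi$ is a Schwartz function whose Fourier transform is supported in $[-T_0,T_0]$, then as $\lambda\to+\infty$,
$$
\Tr\big(\phi(P-\lambda)B\big)=(2\pi)^{1-d}\lambda^{d-2}\int_\R\phi\ \int_{S^*S^{d-1}}b+O(\lambda^{d-3}).
$$
The same holds for any positive self-adjoint operator differing from $P$ by an operator of order $-1$. See \cite{DG} and \cite{Ho}, Section 29.1.

\vspace{0.1cm}\noindent
(b) If the flow has period $T$, then $P=P_0+Q$, where $Q$ has order $-1$, and $P_0$ is a positive function of $P$ with spectrum in $\frac{2\pi}T\Z+\mathrm{const}$. See \cite{We,CdV} and \cite{Ho}, Section 29.2. If $\Pi_j$ is the spectral projector of $P_0$ at $2\pi j/T+\mathrm{const}$, the cluster $\Sigma_j$ is the spectrum of $P$ on the range of $\Pi_j$.

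\begin{proof}[Proof of Proposition \ref{Sequence}]
Assume first that the flow is not periodic. By Wadsley's theorem \cite{Wa}, some geodesic is not closed. Fix $\eta>0$ and a real Schwartz function $\phi_0\neq0$ with compactly supported Fourier transform. For $R$ large, $\phi(t)=(\eta^2-t^2)\phi_0(Rt)^2$ has positive integral. Take $B$ with non-zero principal symbol and small microsupport near a point of the non-closed orbit. Applying (a) to $BB^*$, we find that $\sum_k\phi(\K_k-\lambda)\|B^*Y_k\|^2>0$ for large $\lambda$. Hence $(\lambda-\eta,\lambda+\eta)$ contains some $\K_k$. We conclude by taking $\eta=1/(4\theta)$ and $\lambda=j/\theta$, and shifting the index.

Assume now that the flow is periodic, with minimal period $T$. It is an effective circle action on a connected manifold, so the points of minimal period $T$ are dense. Take $\phi(t)=\frac{\sin(Tt/2)}{Tt/2}\phi_0(t)$, where $\phi_0(0)=1$ and $\phi_0$ has its Fourier transform supported in $[-T/4,T/4]$. Then $\int\phi=2\pi/T$, and $\phi(P_0-\lambda)=\Pi_j$ for $\lambda=2\pi j/T+\mathrm{const}$. If $B$ has small microsupport near a point of minimal period $T$, (a) gives
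\begin{equation}\label{Szego}
\Tr(\Pi_jB)=C\,j^{d-2}\int b+O(j^{d-3}),
\end{equation}
with $C>0$ independent of $B$. In particular, $\Sigma_j\neq\emptyset$ for large $j$. If $g_S$ is degenerate, then $\theta\leq T/2\pi$. We pick one point in each large cluster and pass to a subsequence of density $\theta$.

It remains to treat a periodic flow with $g_S$ not degenerate. If $P_0Q$ has a constant principal symbol $q_1$, we subtract $q_1P_0^{-1}$ from $Q$, and we repeat this at the next order. If the process never stopped, $g_S$ would be degenerate. Therefore
$$
Q=\sum_{i<l}q_iP_0^{-i}+P_0^{-l}Q_0
$$
for some $l\geq1$, where $Q_0$ is self-adjoint of order $0$, commutes with $P_0$, and has a non-constant principal symbol. Let $q_*$ be the value of this symbol at a point of minimal period $T$, and let $\eta>0$. For a suitable $B$ microsupported near that point, (\ref{Szego}) gives
$$
\Tr\big(\Pi_j(Q_0-q_*)^2BB^*\big)<\eta^2\Tr(\Pi_jBB^*)
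$$
for large $j$. So $Q_0$ has an eigenvalue within $\eta$ of $q_*$ on the range of $\Pi_j$. There are infinitely many possible values $q_*$. For any $J$, all large clusters thus contain $J$ points at mutual distances at least $j^{-l}/C_J$. We take $J\geq2\pi\theta/T$ and pass again to a subsequence.
\end{proof}

\Section{Proof of Theorem \ref{Upper}}\label{s4}

Let $n$ be large, and let $\e$ be the maximum of $|\sigma_k-\tilde\sigma_k|$ over the $k$ such that $\K_k\in\{\lambda_1,\dots,\lambda_n\}$. We shall prove that
\begin{equation}\label{Goal}
\|h\|\leq Cn^{-s\theta}+C^n\e .
\end{equation}
Since $\lambda_n\leq Cn$, this gives (\ref{Main}) after replacing $n$ by a small multiple of $n$. The bound on $\omega$ follows by taking $n$ proportional to $\log\frac1\e$.

\subsection{From the eigenvalues to complex frequencies}

\begin{prop}\label{Extrap}
There are constants $C_0,C_1\geq2$ with the following property. For $x_0\geq0$, put
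$$
\HH=\|h\|+n^{-s\theta}+C_0^n\e,\qquad \Lambda=C_1^{-1}\,n\,e^{-x_0/\theta}.
$$
Then, for $0\leq x\leq x_0+2$ and $\xi_0\leq\xi\leq2\Lambda$,
\begin{equation}\label{Small}
|N-\tilde N|\ a(x)\big(|\varphi(x)|^2+|\tilde\varphi(x)|^2\big)\leq\HH\,\xi^{-2}e^{C_\tau-\Re\K}.
\end{equation}
\end{prop}

\begin{proof}
The function
\begin{equation}\label{W}
W(\K)=(\tilde aS\tilde S'-aS'\tilde S)(0)=S(0)\tilde S(0)\big(1/N-1/\tilde N\big)
\end{equation}
is holomorphic for $\Re\K>-\beta'$. By (\ref{Weak}) for $\K>\nu$, and then by analytic continuation,
$$
W=\int_0^\infty(a-e^{h(\infty)}\tilde a)(S'\tilde S'+zS\tilde S)\,dx-(e^{h(\infty)}-1)(\tilde aS\tilde S')(0).
$$
We have $|h(x)-h(\infty)|\leq\min(2\|h\|,[h]e^{-\alpha x})$. We split the integral at $x=\theta\log n$, and we use Lemma \ref{Jost} and (\ref{Interp}). For a large constant $C'$, this shows that $G(\K)=W(\K)\exp(-C'(1+\K)^{1-\beta})$ satisfies
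$$
|G|\leq G_0:=n^{2\beta'\theta}(\|h\|+n^{-s\theta})\quad\text{for }\Re\K>-\beta'.
$$
By (\ref{sigma}), we also have $|G(\lambda_j)|\leq\e$ for $j\leq n$.

Let $B(\K)=\prod_{j\leq n}\frac{\K-\lambda_j}{\K+\lambda_j+2\beta'}$, and let $B_j$ be this product without its $j$-th factor. By Proposition \ref{Sequence}, $|\lambda_i-\lambda_j|\geq|i-j|/C$ except for a bounded number of indices $i$, for which $|\lambda_i-\lambda_j|\geq C^{-n}$. Hence
$$
|B_j(\lambda_j)|\geq(Cn)^{-n}(j-1)!\,(n-j)!\geq C^{-n}.
$$
We subtract from $G$ the interpolant $\sum_jG(\lambda_j)B_j/B_j(\lambda_j)$ and divide by $B$. The maximum principle gives $|G|\leq G_0|B|+C^n\e$.

Put $\K'=\K+\beta'$ and $\lambda_j'=\lambda_j+\beta'$. For $\xi_0\leq\xi\leq n$,
$$
\log|B(\K)|\leq-2\Re\K'\sum_{\xi\leq j\leq n}\frac{\lambda_j'}{(\lambda_j'+|\K'|)^2}\leq-2\Re\K'\Big(\theta\log\frac n\xi-C\Big).
$$
Thus $|B|\leq(C\xi/n)^{2\theta(\Re\K+\beta')}$, and the factor $n^{2\beta'\theta}$ in $G_0$ is cancelled. In the same range, $(\xi/n)^{2\theta\Re\K}\geq C^{-n}$. If $C_0$ is large, we deduce that
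$$
|W|\leq\HH\,e^{C\xi^{1-\beta}}(C\xi/n)^{2\theta\Re\K}.
$$
By (\ref{W}) and Lemma \ref{Size}, the left side of (\ref{Small}) is then at most
$$
\HH\,\xi^{-2}e^{C_\tau\xi^{1-\beta}}\big[(C\xi/n)^\theta e^{x}\big]^{2\Re\K}.
$$
For $C_1$ large, the bracket is at most $e^{-1}$. Finally, $C_\tau\xi^{1-\beta}\leq\Re\K+C_\tau$ by Young's inequality, with a new $C_\tau$ on the right.
\end{proof}

In proving (\ref{Goal}) we may assume that $C_0^n\e\leq1$, so that $\HH\leq C$. We fix $x_0$ such that $\Lambda\geq1$, and we introduce the length
$$
\delta=\Lambda^{-2\beta}.
$$
Since $\theta\leq2\beta\leq1$, we have
\begin{equation}\label{delta}
\Lambda\delta\geq1,\qquad \delta e^{-x_0}\leq\Lambda^{-\theta}e^{-x_0}\leq Cn^{-\theta}.
\end{equation}

\subsection{Comparison of the two Weyl solutions}

When $s<\frac12$, Lemma \ref{Size} allows $q=\tilde\psi/\psi$ to be as large as $\exp(C_\tau\xi^{1-2s})$. We now use the positivity of the spectral measures to remove this growth at the frequency $1/\delta$.

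\begin{prop}\label{Growth}
There is a constant $C_2\geq1$ such that, if $\Lambda$ is large enough,
$$
e^{-C_\tau}\leq|q(x,z)|\leq e^{C_\tau}\qquad\text{for}\quad x_0\leq x\leq x_0+1,\quad \tfrac12\leq C_2\,\delta\,\xi\leq1 .
$$
\end{prop}

\begin{proof}
\emph{Step 1: a multiplier.} Fix $K\geq1$ and $C_3$ such that $C_3\tau^{1-K}$ is larger than ten times each of the quantities $C_\tau$ in Lemmas \ref{LogDer} and \ref{Size} and in (\ref{Small}). Put $J=\Lambda\delta=\Lambda^{1-2\beta}\geq1$ and $\zeta=1+z/\Lambda^2$, and let
$$
\DD=\Big\{z:\ 0<|\zeta|<2,\ |\arg\zeta|<\frac\pi{3K}\Big\},\qquad \chi(z)=\exp\big(J(1-\zeta^{-K})\big).
$$
The sector $\DD$ contains $(-\Lambda^2,0]$, on which $0<\chi\leq1$. On $\partial\DD$, we have $\Lambda/C\leq\xi\leq2\Lambda$, $\tau\asymp|\zeta|$ and $\Re\K\asymp\Lambda|\zeta|$. There, $\log\big(|\chi|\exp(C_3J\tau^{1-K}-D\delta\Re\K)\big)$ is at most
$$
J\Big(1-\tfrac12|\zeta|^{-K}+C|\zeta|^{1-K}-D|\zeta|/C\Big).
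$$
We may therefore fix a large constant $D$ such that
\begin{equation}\label{chi}
|\chi|\exp\big(C_3J\tau^{1-K}-D\delta\Re\K\big)\leq1\quad\text{on }\partial\DD .
\end{equation}
We take $\Lambda$ so large that $(D+1)\delta\leq\frac12$. The function $\chi$ vanishes to infinite order at the vertex of $\DD$. By (\ref{Parseval}) and Fubini's theorem, if $G$ is $\chi$ or $\chi^2$ times an entire function, then
\begin{equation}\label{Contour}
\frac1{2\pi i}\oint_{\partial\DD}G(z)N(z)\,dz=\int_{[0,\Lambda^2)}G(-\lambda)\,d\Gamma(\lambda).
\end{equation}
Let $z_0$ be a point with $\frac12\leq C_2\delta|z_0|^{1/2}\leq1$, and put $\tau_0=\tau(z_0)$. Then $|z_0|/\Lambda^2\leq(C_2J)^{-2}$. For $C_2$ large, $z_0$ lies in $\DD$, at distance at least $\Lambda^2/C$ from $\partial\DD$, and $|\chi(z_0)|\geq1/C$.

\vspace{0.1cm}
\emph{Step 2: change of spectral measure.} Choose a function $f$ of modulus one such that $f(y)\tilde\varphi(y,z_0)>0$, and set
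$$
F(z)=\delta^{-1/2}\int_x^{x+\delta}f(y)\,\tilde\varphi(y,z)\sqrt{\tilde a(y)}\,dy .
$$
By (\ref{Parseval}), $\int|F(-\lambda)|^2d\tilde\Gamma=1$. Apply (\ref{Contour}) to $G=\chi^2F(z)\overline{F(\bar z)}$, for both measures. By (\ref{Small}) and (\ref{chi}), $|G|\,|N-\tilde N|\leq C\Lambda^{-2}$ on $\partial\DD$, and this curve has length $C\Lambda^2$. Hence
\begin{equation}\label{Norm}
\int_{[0,\Lambda^2)}|\chi F|^2(-\lambda)\,d\Gamma(\lambda)\leq C .
\end{equation}

\emph{Step 3: a reproducing formula.} Let $X=x+(D+1)\delta$ and
$$
w(z)=a(X)\varphi(X,z_0)\psi(X,z)\big(m_-(X,z_0)+m_+(X,z)\big).
$$
This is a Wronskian, and (\ref{ODE}) gives $w(z)=1-(z-z_0)\int_0^X\varphi(y,z_0)\psi(y,z)a\,dy$. Thus
$$
\frac{w(z)}{z-z_0}=\frac1{z-z_0}-N(z)F_1(z)+\text{entire},\qquad F_1(z)=\int_0^X\varphi(y,z_0)\varphi(y,z)a\,dy .
$$
We multiply by $\chi F$ and integrate over $\partial\DD$. By (\ref{Contour}),
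\begin{equation}\label{Reproduce}
(\chi F)(z_0)=\int_{[0,\Lambda^2)}(\chi FF_1)(-\lambda)\,d\Gamma(\lambda)+\frac1{2\pi i}\oint_{\partial\DD}\frac{\chi Fw}{z-z_0}\,dz .
\end{equation}
Put $Z=\delta^{1/2}\tau_0^{-1}\sqrt{a(X)}\,|\varphi(X,z_0)|$. By (\ref{Parseval}) and the bound on $E_-$,
$$
\int|F_1(-\lambda)|^2d\Gamma=\int_0^X|\varphi(y,z_0)|^2a\,dy\leq CZ^2 .
$$
In view of (\ref{Norm}), the first term on the right of (\ref{Reproduce}) is at most $CZ$. On $\partial\DD$, Lemmas \ref{LogDer} and \ref{Size} give $|Fw|\leq CZ\exp(C_3J\tau^{1-K}-D\delta\Re\K)$. By (\ref{chi}), the second term is at most $CZ$ too. So $F(z_0)\leq CZ$.

Finally, $|m_-(\cdot,z_0)|$ and $|\tilde m_-(\cdot,z_0)|$ are at most $C/(\tau_0\delta)$. On $[x,X]$, the moduli of $\varphi(\cdot,z_0)$ and $\tilde\varphi(\cdot,z_0)$ thus vary by a factor at most $e^{C/\tau_0}$. Since $a\asymp\tilde a$, the inequality $F(z_0)\leq CZ$ yields $|\tilde\varphi(x,z_0)|\leq e^{C/\tau_0}|\varphi(x,z_0)|$. We exchange the roles of $c$ and $\tilde c$, and we conclude with $a\varphi\psi=1/(m_++m_-)$.
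\end{proof}

\subsection{Stability estimate for the warping functions}\label{end}

Our bounds deteriorate near the spectrum. This is harmless for entire functions, by the following simple case of the Levinson-Sj\"oberg theorem (see \cite{Do}).

\begin{lemma}\label{Levinson}
Let $E$ be entire, with $|E(z)|\leq\exp(C\tau^{-K})$ for $\frac12\leq|z|\leq1$, where $K\geq2$. Then $|E(0)|$ is bounded by a constant depending only on $C$ and $K$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the union of the disc $|z|<\frac12$ and the triangle $|\arg(1+z)|<\frac\pi{3K+3}$, $\Re z<0$. On $\partial\Omega$, $\tau$ is bounded below by a constant times $|1+z|$. In the triangle, $\Re(1+z)^{-K-1}\geq\frac12|1+z|^{-K-1}$. It suffices to apply the maximum principle to $E(z)\exp(-(1+z)^{-K-1})$ in $\Omega$.
\end{proof}

Let $\ell\geq1$ be a parameter. In what follows, $C$ and $C_\tau$ do not depend on $\ell$. We assume that $\Lambda\geq\Lambda_\ell$, where $\Lambda_\ell$ is so large that Proposition \ref{Growth} applies and $\ell\delta^\alpha\leq1$. Put $x_1=x_0+\ell\delta\leq x_0+1$, and consider the entire functions of $z$
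$$
p(x,z)=\tilde\varphi\,\varphi_D-\varphi\,\tilde\varphi_D,\qquad E(z)=a(x_0)\big(p(x_1,z)-p(x_0,z)\big).
$$
At $z=0$ we have $\varphi=1$ and $\varphi_D=\int_0^x1/a$, so that
\begin{equation}\label{E0}
E(0)=\int_{x_0}^{x_1}\frac{a(x_0)}{a(y)}\big(1-e^{h(y)}\big)\,dy .
\end{equation}

Let us estimate $E$ for $\frac12\leq C_2\delta\xi\leq1$. For $x\in[x_0,x_1]$, we have
$$
ap=a(N-\tilde N)\varphi\tilde\varphi+\frac q{m_++m_-}-\frac{e^hq^{-1}}{\tilde m_++\tilde m_-}.
$$
Put $\Delta=q-q^{-1}$. By (\ref{Small}), Lemma \ref{LogDer} and Proposition \ref{Growth},
\begin{equation}\label{ap1}
ap=\frac{\Delta}{m_++m_-}+O(e^{C_\tau}\delta\HH).
\end{equation}
Proposition \ref{Growth} and (\ref{logq}) also give
\begin{gather}
|\Delta(x)|\leq e^{C_\tau}\min\Big\{1,\ \|h\|\big(1+\xi^{1-\alpha}\min(1,x)\big)\Big\},\label{D1}\\
|\Delta(x_1)-\Delta(x_0)|\leq e^{C_\tau}\|h\|,\label{D2}
\end{gather}
where we have used $\xi^{1-\alpha}\ell\delta\leq1$. We deduce that, for $1\leq t\leq\ell$,
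\begin{equation}\label{D3}
|\Delta(x)|\,\big(t\delta+(t\delta e^{-x_0})^\alpha\big)\leq e^{C_\tau}\big(\|h\|+t\,n^{-s\theta}\big).
\end{equation}
Indeed, for the term $t\delta$ we use the second bound in (\ref{D1}). For the other term, we use the first bound and (\ref{delta}) if $s\leq1$, and the second bound if $s>1$.

We claim that $m_++m_-$ may be replaced by $2\K$ in (\ref{ap1}). If $\min(1,x)\Re\K\leq2$, then $|\Delta|\leq e^{C_\tau}\|h\|$ by (\ref{D1}), and the claim is clear. Otherwise, Lemma \ref{LogDer} gives
$$
\xi^{-1}|m_++m_--2\K|\leq C_\tau(\delta e^{-x_0})^\alpha+Ce^{-2x\Re\K}.
$$
The product of the first term by $|\Delta|$ is at most $e^{C_\tau}\HH$, by (\ref{D3}) with $t=1$. The same holds for the second term, by (\ref{D1}) and $(1+\xi x)e^{-2x\Re\K}\leq C_\tau$. This proves the claim, and therefore
$$
E(z)=\frac1{2\K}\Big(\frac{a(x_0)}{a(x_1)}\Delta(x_1)-\Delta(x_0)\Big)+O(e^{C_\tau}\delta\HH).
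$$
Now $|a(x_0)/a(x_1)-1|\leq C\ell\delta+C(\ell\delta e^{-x_0})^\alpha$. By (\ref{D2}) and (\ref{D3}), we obtain $|E(z)|\leq e^{C_\tau}\delta(\HH+\ell n^{-s\theta})$. After a dilation, Lemma \ref{Levinson} yields
$$
|E(0)|\leq C\delta\,(\HH+\ell n^{-s\theta}).
$$
By (\ref{E0}) and the mean value theorem, some $y\in[x_0,x_1]$ satisfies $|h(y)|\leq C\HH/\ell+Cn^{-s\theta}$. Using (\ref{delta}), we get
\begin{equation}\label{Final}
|h(x_0)|\leq\frac{C\HH}\ell+Cn^{-s\theta}+C_\ell\,[h]\,n^{-\alpha\theta}.
\end{equation}

We have proved this when $\Lambda\geq\Lambda_\ell$, that is, when $r=e^{-x_0}\geq(C_1\Lambda_\ell/n)^\theta$. The remaining values of $r$ fill an interval of length $C_\ell n^{-\theta}$. By the definition of $[h]$, (\ref{Final}) thus holds for all $x_0\geq0$, with a larger $C_\ell$.

We now fix $\ell$ such that $C/\ell\leq\frac14$. Then we apply (\ref{Interp}) with $t=Rn^{-\theta}$ and $R$ a large constant. For large $n$, this bounds the last term of (\ref{Final}) by $\frac14\|h\|+Cn^{-s\theta}$. Altogether,
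$$
\|h\|\leq\tfrac12\|h\|+Cn^{-s\theta}+C_0^n\e .
$$
This is (\ref{Goal}), and Theorem \ref{Upper} is proved. \qed

\Section{Proof of Theorem \ref{Lower}}\label{s5}

Since $\omega$ is non-decreasing, it suffices to construct, for all large $n$, functions $c,\tilde c\in\mathcal{C}^s(A)$ such that
\begin{equation}\label{Close}
\sup_{k\geq0}|\sigma_k-\tilde\sigma_k|\leq Ce^{-n/C},
\end{equation}
and such that $\|c-\tilde c\|_{L^\infty}$ is bounded below by a multiple of $n^{-s}$ in general, of $n^{-s\rho(g_S)}$ if $g_S$ is maximally degenerate, and of $n^{-2s^2}$ if $s<\frac12$.

We fix a non-negative function $w_0\in C_c^\infty(0,1)$, $w_0\neq0$, and a small number $\eta>0$. Constants may depend on $\eta$, except in bounds where $\eta$ is displayed.

\subsection{The exponent $s$}\label{e1}

For $t$ in the boundary of the cube $[-1,1]^{n+1}$, let
$$
c_t(r)=1+\eta\,n^{-s}\sum_{i=0}^nt_i\,w_0\big((n+1)(4r-1)-i\big).
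$$
Then $c_t\in\mathcal{C}^s(A)$, $c_t=1$ outside $(\frac14,\frac12)$, and $\|c_t-c_{-t}\|_{L^\infty}\asymp n^{-s}$. Let $W_t$ be the function (\ref{W}) of the pair $(c_t,c_{-t})$. It is odd and continuous in $t$. Since $S=e^{(\nu-\K)x}$ for $x\geq\log4$, it is entire in $\K$, real on $\R$, and $|W_t|\leq Ce^{C|\K|}$.

By the Borsuk-Ulam theorem, there is a $t$ such that $W_t$ vanishes to order $n$ at $\K=0$. The Schwarz lemma in the disc $|\K|\leq n$ then gives $|W_t|\leq Ce^{-n}$ for $|\K|\leq n/C'$, with some $C'\geq6$. For $\K\geq\nu$, the function $S$ is non-increasing in $x$, so $S(0)\geq4^{-\K}$. Thus (\ref{W}) gives (\ref{Close}) for the indices with $\K_k\leq n/C'$.

For $\K>\nu$, the ratio $R=(m_++\nu-\K)/(m_++\nu+\K)$ lies in $[-1,1]$ and satisfies $R'=2\K R$ on $[0,\log2]$. Hence both $\sigma_k$ and $\tilde\sigma_k$ equal $\K_k-\nu+O(\K_k4^{-\K_k})$. This gives (\ref{Close}) for the other indices.

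\subsection{Warping functions with a prescribed reflection coefficient}

Let $b\in L^1(\R)$ be real and vanish on $(-\infty,1)$, and put $\gamma_b=\exp(2\int_0^xb)$. For $\Re\K>0$, let $v(x,\K)$ be the $L^2$ solution of $(\gamma_bv')'=\K^2\gamma_bv$ on $(0,\infty)$ with $v(0,\K)=1$. We define the reflection coefficient $R=R_b(x,\K)$ by $-v'/v=\K(1+R)/(1-R)$. The energy identity gives $\Re(-v'/\K v)>0$, so $|R|<1$. Moreover,
\begin{equation}\label{Riccati}
R'=2\K R-b(1-R^2),\qquad R(x,\K)=\int_x^\infty e^{-2\K(y-x)}b(y)(1-R(y,\K)^2)\,dy .
\end{equation}
In particular, $R_{-b}=-R_b$ and $|R(0,\K)|\leq e^{-2\Re\K}$.

We associate with $b$ the warping function $c_b$ such that $c_b(1)=1$ and $a=\gamma_b\,v(\cdot,\nu)^2$. Explicitly,
\begin{equation}\label{cb}
(d-2)\log c_b(e^{-x})=\int_0^x\Big(b(y)-\frac{2\nu R(y,\nu)}{1-R(y,\nu)}\Big)dy .
\end{equation}
The quotient $v(\cdot,\K)/v(\cdot,\nu)$ solves (\ref{ODE}) with $z=\K^2-\nu^2$. Consequently, $\sigma_k=v'(0,\nu)-v'(0,\K_k)$. Since $\K_0=\nu$, the spectra of $c_b$ and $c_{\tilde b}$ satisfy
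\begin{equation}\label{Data}
\sup_k|\sigma_k-\tilde\sigma_k|\leq C\sup_k\K_k\,|R_b(0,\K_k)-R_{\tilde b}(0,\K_k)| .
\end{equation}
The variational characterization of $-v'/v$ at $\K=\nu$ gives
\begin{equation}\label{Var}
|R(x,\nu)|\leq C\sup_{y\geq x}\Big|\int_x^yb\Big| .
\end{equation}

Write $\hat f(\K)=\int f(t)e^{-2\K t}dt$. For an integer $m\geq0$ and $1\leq p<\infty$, let $\BB$ be the Banach space of real functions on $\R$ which vanish on $(-\infty,1)$ and have finite norm
$$
\|b\|_\BB=\sum_{i=0}^m\frac1{i!}\big(\|e^{st}b^{(i)}\|_{L^1}+\|e^{st}b^{(i)}\|_{L^p}\big).
$$

\begin{lemma}\label{Inverse}
If $\|\Am\|_\BB$ is small enough, there exists $b\in\BB$ such that $R_b(0,\cdot)=\hat\Am$ and $\|b-\Am\|_\BB\leq C\|\Am\|_\BB^3$.
\end{lemma}

\begin{proof}
For small $b$, we solve the integral equation (\ref{Riccati}) by iteration. This expresses $R_b(0,\K)$ as a sum over rooted binary trees. There are at most $4^l$ trees with $l$ internal vertices, and each contributes
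$$
(-1)^l\int\prod_{j=1}^{2l+1}b(t_j)\ e^{-2\K t}\,dt_1\cdots dt_{2l+1},\qquad t=\sum_{\rm leaves}t_j-\sum_{\rm internal}t_j .
$$
The domain of integration is defined by requiring the variable of each child to exceed that of its parent. By induction, $t$ is at least the variable of the root. The contribution is thus the transform of a function $\mathcal{T}(b,\dots,b)$ vanishing on $(-\infty,1)$, where $\mathcal{T}$ is multilinear.

Dropping the constraints, we bound $e^{st}|\mathcal{T}(b_1,\dots,b_{2l+1})|$ by the convolution of the functions $e^{st}|b_j|$, reflected at the internal vertices. A common translation of the $t_j$ preserves the domain and translates $t$ by the same amount, so $\mathcal{T}$ obeys the Leibniz rule. Young's inequality then gives $\|\mathcal{T}(b_1,\dots,b_{2l+1})\|_\BB\leq\prod_j\|b_j\|_\BB$.

Hence $R_b(0,\cdot)$ is the transform of $b+O(\|b\|_\BB^3)$, and this function depends analytically on $b$ near $0$ in $\BB$. The inverse function theorem concludes the proof.
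\end{proof}

\subsection{The exponent $s\rho$}\label{e2}

Let $g_S$ be maximally degenerate and $\rho=\rho(g_S)$. In this subsection, $\lambda_1=\nu<\lambda_2<\dots$ denote \emph{all} the distinct values of $\K_k$, so that $\lambda_j\geq j/\rho-C$. We take $p=1$ and $m=\lceil s\rceil+1$, and we define $f$ by
$$
\hat f(\K)=\frac{e^{-2\K}}{(1+s+\K)^{m+5}}\prod_{j=1}^n\frac{\lambda_j-\K}{\lambda_j+s+\K}.
$$
It is real and vanishes on $(-\infty,1)$. Put $f_1=e^{st}f$, $\lambda_j'=\lambda_j+s/2$ and
$$
X=1+\sum_{j\leq n}\frac1{\lambda_j'}\leq\rho\log n+C .
$$
At $\K=iy$, the transform of $f_1(\cdot+X)$ equals
$$
\frac{e^{s}\,e^{2i\phi(y)}}{(1+s/2+iy)^{m+5}},\qquad \phi(y)=\sum_{j\leq n}\Big(\frac y{\lambda_j'}-\arctan\frac y{\lambda_j'}\Big).
$$
We have $|\phi'(y)|\leq y^2\sum_j(\lambda_j')^{-3}\leq Cy^2$. By Plancherel's theorem, $\|f_1\|_{L^2}$ does not depend on $n$, and
$$
\|(1+|t-X|)f_1^{(i)}\|_{L^2}\leq C,\qquad 0\leq i\leq m+1 .
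$$
It follows that $\|f\|_\BB+\|f'\|_\BB\leq C$, and that $|f_1(t_0)|\geq1/C$ at some point $t_0\leq X+C$.

Let $b$ be given by Lemma \ref{Inverse} for $\Am=\eta(2\nu f-f')$, and take $c=c_b$ and $\tilde c=c_{-b}$. Then $R_b(0,\K)=2\eta(\nu-\K)\hat f(\K)$ vanishes at $\lambda_1,\dots,\lambda_n$, and it is bounded by $e^{-2\K}$. So (\ref{Close}) follows from (\ref{Data}).

By (\ref{Riccati}) and (\ref{cb}), the $x$-derivatives of $\log c$ of orders $1$ to $m$ are $O(\eta e^{-sx})$. Hence $|\partial_r^i\log c|\leq C\eta r^{s-i}$ for $1\leq i\leq m$, and $\|\log c\|_{C^s}\leq C\eta$. The same is true for $\tilde c$, so both belong to $\mathcal{C}^s(A)$.

Finally, (\ref{Riccati}) and (\ref{cb}) give, with $R=R_b(x,\nu)$,
$$
(d-2)\log\frac c{\tilde c}(e^{-x})=-2\operatorname{artanh}R,\qquad R=\eta f(x)+O(\eta^3e^{-sx}).
$$
Taking $x=t_0$, we obtain $\|c-\tilde c\|_{L^\infty}\geq e^{-sX}/C\geq n^{-s\rho}/C$.

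\begin{rem}
When $s$ is an integer, the functions of Sections \ref{e1} and \ref{e2} are of class $C^s$ in the classical sense. Their derivatives of orders $1$ to $s$ vanish at $r=0$, and $c(0)=\tilde c(0)$. Indeed, in Section \ref{e2} the above bounds $O(e^{-sx})$ are $o(e^{-sx})$ as $x\to\infty$. The flatness assumed in \cite{DKN} therefore cannot improve the exponent.
\end{rem}

\subsection{The exponent $2s^2$}

Let $s<\frac12$. We take $m=0$ and $p=1/(1-s)<2$. By H\"older's inequality, every $b\in\BB$ satisfies
\begin{equation}\label{Embed}
\Big|\int_x^yb\Big|\leq\|b\|_\BB\,e^{-sx}\min(1,(y-x)^s),\qquad x<y .
\end{equation}

\vspace{0.1cm}
\emph{Step 1: an oscillating layer in front of a bump.} Put $t_i=\eta n^{-s}w_0(i/n)$ for $0\leq i\leq n$. Define $w$, supported in $[2,3]$, by
$$
w\Big(2+\frac{i+y}n\Big)=t_i\,w_0(y),\qquad 0\leq y\leq1,\quad 0\leq i<n .
$$
Let $\mathsf X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\mathsf Z=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$. The Riccati equation (\ref{Riccati}) is satisfied by the ratio $V^{(1)}/V^{(2)}$ of the components of any solution of $V'=(\K\mathsf Z-b\mathsf X)V$. For $b=w'$, the transfer matrix across the $i$-th cell is $\Phi(\zeta,t_i)$, where $\zeta=\K/n$ and $\Phi(\zeta,t)$ is the transfer matrix on $[0,1]$ of
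$$
\frac{dV}{dy}=\big(\zeta\mathsf Z-t\,w_0'(y)\mathsf X\big)V .
$$
We have $\Phi(0,t)=I$ and $\Phi(\zeta,0)=e^{\zeta\mathsf Z}$. Near $(0,0)$, the matrix $\zeta^{-1}\log\Phi$ is therefore holomorphic, traceless and close to $\mathsf Z$. So we can write
$$
\Phi=T\,e^{\zeta\ell\mathsf Z}\,T^{-1},\qquad T(\zeta,0)=I,\quad \ell(\zeta,0)=1,
$$
with $T$ and $\ell$ holomorphic. Conjugation by $\mathsf X$ and by $\mathsf Z$ shows that $\ell$ is even in $\zeta$ and in $t$. For real $t$, it is thus real for both real and imaginary $\zeta$. Since $\partial_\zeta\Phi(0,t)=\int_0^1e^{2tw_0\mathsf X}dy\ \mathsf Z$, we have
$$
\ell(0,t)^2=\int_0^1e^{2tw_0}\int_0^1e^{-2tw_0}=1+4t^2\Big(\int w_0^2-\Big(\int w_0\Big)^2\Big)+O(t^4).
$$
Consequently, with a new meaning of $\delta$,
\begin{equation}\label{Shift}
\begin{gathered}
\delta:=\frac1n\sum_{i<n}\big(\ell(0,t_i)-1\big)\asymp n^{-2s},\\
\frac1n\sum_{i<n}\ell(\zeta,t_i)=1+\delta+O(n^{-2s}|\zeta|).
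\end{gathered}
\end{equation}
Let $\Am_0(t)=\eta\,\delta^{s-1}w_0((t-1)/\delta)$. Then $\|\Am_0\|_\BB\leq C\eta$, and
$$
|\hat\Am_0(\K)|\leq C\delta^s(1+\delta|\K|)^{-3}\qquad\text{for }\Re\K\geq-1 .
$$
Let $b_0$ correspond to $\Am_0$ by Lemma \ref{Inverse}, and put $\tilde b=w'+b_0(\cdot-3)$ and $\tilde R=R_{\tilde b}$. Then $\tilde R(3,\K)=\hat\Am_0(\K)$ is entire, so $\tilde R(2,\K)$ extends meromorphically to the plane.

\vspace{0.1cm}
\emph{Step 2: the layer acts as a delay.} Let $\Lambda=n/C_4$ with $C_4$ large, and set
$$
\EE(\K)=\tilde R(2,\K)-e^{-2\K(1+\delta)}\hat\Am_0(\K).
$$
We claim that, for $-1\leq\Re\K\leq0$ and $|\K+1|\leq\Lambda$,
\begin{equation}\label{Delay}
|\EE(\K)|\leq Cn^{-s}\Big(|\hat\Am_0(\K)|+\frac1{1+|\K|}\Big)+Cn^{-1-2s}|\K|^2|\hat\Am_0(\K)| .
\end{equation}
Write $T_i=T(\zeta,t_i)$, $\ell_i=\ell(\zeta,t_i)$ and $\phi_i=\zeta\sum_{l<i}\ell_l$. Then $T_0=T_n=I$. Also $|\Re\phi_i|\leq C$, because $\zeta\ell_l$ is imaginary when $\zeta$ is. Let $V$ be a solution with $V(3)$ proportional to $(\hat\Am_0,1)$, and put $y_i=e^{-\phi_i\mathsf Z}T_i^{-1}V(2+i/n)$. We normalize it by $y_n=(e^{-2\phi_n}\hat\Am_0,1)$. Then
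$$
y_i=y_{i+1}+e^{-\phi_{i+1}\mathsf Z}D_i\,e^{\phi_{i+1}\mathsf Z}y_{i+1},\qquad D_i=T_i^{-1}T_{i+1}-I,
$$
where $|D_i|\leq Cn^{-1-s}$ and $|D_{i+1}-D_i|\leq Cn^{-2-s}$. It follows that $|y_{i+1}-y_i|\leq Cn^{-1-s}$ and $y_0^{(2)}=1+O(n^{-s})$. The first components satisfy
$$
y_i^{(1)}-y_n^{(1)}=\sum_{l\geq i}D_l^{11}y_{l+1}^{(1)}+\sum_{l\geq i}e^{-2\phi_{l+1}}D_l^{12}y_{l+1}^{(2)} .
$$
The last sum is trivially $O(n^{-s})$. We can also sum it by parts, using
$$
e^{-2\phi_{l+1}}=\frac{e^{-2\phi_l}-e^{-2\phi_{l+1}}}{e^{2\zeta\ell_l}-1}.
$$
The sequence $\zeta(e^{2\zeta\ell_l}-1)^{-1}D_l^{12}y_{l+1}^{(2)}$ has supremum and total variation $O(n^{-1-s})$, so the sum is also $O(n^{-s}/|\K|)$. Therefore
$$
|y_i^{(1)}-y_n^{(1)}|\leq Cn^{-s}\big(|\hat\Am_0|+(1+|\K|)^{-1}\big).
$$
Now $\tilde R(2,\K)=y_0^{(1)}/y_0^{(2)}$, and $\phi_n=\K(1+\delta)+O(n^{-1-2s}|\K|^2)$ by (\ref{Shift}). This proves (\ref{Delay}).

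Since $|\tilde R|<1$ for $\Re\K>0$, the function $\EE$ is holomorphic and uniformly bounded in the half-disc $\mathcal U=\{\Re\K\geq-1,\ |\K+1|\leq\Lambda\}$. By (\ref{Delay}), its $L^2$ norm on the diameter of $\mathcal U$ is at most
\begin{equation}\label{L2}
Cn^{-s}\delta^{s-\frac12}+Cn^{-1-2s}\delta^{s-\frac52}\leq Cn^{-2s^2}+Cn^{-(1-s)(1-2s)}=o(1).
\end{equation}

\vspace{0.1cm}
\emph{Step 3: a medium without the layer.} Let $l=\lfloor\Lambda/30\rfloor$ and
$$
P(t)=\sum_{i<l}\binom{2l-1}{i}t^i(1-t)^{2l-1-i},\qquad \chi(\K)=P\Big(-\frac{(\K+1)^2}{\Lambda^2}\Big).
$$
We have $P(t)+P(1-t)=1$ and $0\leq P\leq1$ on $[0,1]$. Moreover, $|1-P(t)|\leq2^{-l}$ for $|t|\leq\frac1{10}$, and $|P(t)|\leq9^l$ for $|t|\leq1$. Thus $|\chi|\leq1$ on the diameter of $\mathcal U$, and $|1-\chi|\leq2^{-l}$ on $[0,\Lambda/5]$.

On the circular arc of $\partial\mathcal U$, we have $|\chi(\K)e^{-2\K}|\leq C2^{-l}$. Indeed, if $\Re\K+1\leq\Lambda/20$, the argument of $P$ is within $\frac1{10}$ of $1$. Otherwise, $|e^{-2\K}|\leq Ce^{-3l}$.

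Consider the Cauchy integral of $\chi e^{-2\K}\EE$ over the diameter of $\mathcal U$, oriented as in $\partial\mathcal U$. By the Paley-Wiener theorem and (\ref{L2}), it is the transform $\hat\Am_1$ of a real function supported in $[0,\infty)$, with $\|e^{2t}\Am_1\|_{L^2}=o(1)$. By Cauchy's formula,
$$
\hat\Am_1(\K)=e^{-2\K}\EE(\K)+O(2^{-l}),\qquad 0\leq\K\leq\Lambda/5 .
$$
Put $\Am(t)=\Am_1(t-1)+\Am_0(t-3-\delta)$. Since $p<2$, the first term is $o(1)$ in $\BB$. Lemma \ref{Inverse} provides $b$ such that, for $0<\K\leq\Lambda/5$,
$$
R_b(0,\K)=\hat\Am(\K)=e^{-4\K}\tilde R(2,\K)+O(2^{-l})=\tilde R(0,\K)+O(2^{-l}).
$$
For $\K\geq\Lambda/5$, both reflection coefficients are at most $e^{-2\K}$. By (\ref{Data}), the functions $c=c_b$ and $\tilde c=c_{\tilde b}$ satisfy (\ref{Close}).

\vspace{0.1cm}
\emph{Step 4: conclusion.} By (\ref{Embed}) and the definition of $w$, the integrals of $b$ and $\tilde b$ over $[x,y]$ are at most $C\eta\,e^{-sx}\min(1,(y-x)^s)$ in modulus. By (\ref{cb}) and (\ref{Var}), $\log c$ and $\log\tilde c$ are then $O(\eta)$ in $C^s([0,1])$. So $c,\tilde c\in\mathcal{C}^s(A)$.

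The interval $I=[4,4+\delta]$ contains the support of $\Am_0(\cdot-3)$, and $\Am_0(\cdot-3-\delta)$ vanishes on it. By Lemma \ref{Inverse} and (\ref{Embed}),
$$
\int_I(\tilde b-b)=\delta^s\Big(\eta\int w_0+O(\eta^3)+o(1)\Big).
$$
The second term in (\ref{cb}) contributes only $O(\delta)$ on $I$. The oscillation of $\log(c/\tilde c)$ over $x\in I$ is thus at least $\delta^s/C$. Hence $\|c-\tilde c\|_{L^\infty}\geq n^{-2s^2}/C$, which completes the proof of Theorem \ref{Lower}. \qed

\end{document}
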